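\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\Ia}{\mathcal{I}}
\newcommand{\Ka}{\mathcal{K}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\Sa}{\mathcal{S}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{The exact worst-case convergence rate of\\ Riccati matrix difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The usual convergence rates for Riccati matrix difference equations depend on the spectral gap of the closed-loop matrix or on the conditioning of the model, and they degenerate near marginal stability. We show that there is a rate depending on the dimension alone, and we compute it exactly. For every detectable model of dimension $r$, with any number of outputs and any initial condition, the determinant of the innovation covariance of the Kalman filter at time $n\geq r$ is at most $\binom{n+r}{r}/\binom{n}{r}\leq e^{r^2/(n-r+1)}$ times its steady state value. Up to a sign and a change of basis, the only extremal observable model is the noise-free chain of $r$ integrators. The proof combines a Floquet-type representation with a new volume comparison theorem for Gramian matrices. We also obtain a $1/n$ estimate in the L\"owner order with an optimal constant, the exact worst-case cost of predicting from the last $n$ observations only, and the sharp bound $\Tr(S(P_t-P_\infty))\leq r^2/t$ for Riccati differential equations.
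\newline

\emph{Keywords}: {\em Riccati matrix difference equations, Kalman filter, Gramian matrix, Floquet-type representation, volume comparison, parallel sum, Hahn weights, finite memory prediction.}
\newline

\emph{Mathematics Subject Classification: Primary: 15A24, 15A45, 93E11; Secondary: 41A17, 60G25, 93B07.}
\end{abstract}

\section{Introduction}

The Riccati difference equation propagates the error covariance of the Kalman filter and the optimal cost of the linear-quadratic regulator; see the books~\cite{AM,LR}. Its speed of convergence decides how long a filter must run, how many past observations a predictor must keep, and how far ahead a controller must plan.

This article determines the worst case of that speed over all models of a given dimension $r$. We prove that the determinant of the innovation covariance at time $n\geq r$ exceeds its steady state value by a factor of at most
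\begin{equation}\label{def-gamma}
\gamma_n:=\binom{n+r}{r}\Big/\binom{n}{r}=\prod_{0\leq j<r}\frac{n+1+j}{n-j},
\end{equation}
and we identify the extremal models (Theorem~\ref{theo-ric}). The drift may be unstable or singular, the signal noise may be degenerate, and the number of outputs and the initial covariance are arbitrary. Theorem~\ref{theo-lowner} gives a companion estimate for the whole covariance matrix. Both follow from a matrix inequality in the spirit of the Bishop--Gromov theorem: the determinant of the Gramian of a matrix with spectral radius at most one never grows faster than that of a chain of integrators (Theorem~\ref{theo-vol}).

Our starting point is the article of Del Moral and Horton~\cite{DH}. For controllable and observable models, they factorise the fundamental matrices of the Riccati flow as the powers $E^n$ of the closed-loop matrix times a uniformly bounded correction. Formulae of this kind in continuous time can be found in~\cite{CWW}. The resulting rates are exponential, as are those obtained by contraction or comparison arguments~\cite{Bougerol,Kozdoba,ZHB}. For one fixed such model and a large enough time, they are stronger than ours. However, the spectral radius of $E$ can be arbitrarily close to one and the prefactors can be arbitrarily large, so these estimates give no time by which all filters of dimension $r$ are nearly optimal. The same dependence on the memory of the filter appears in regret bounds for learning it, see for instance~\cite{Ghai}. Convergence in the presence of closed-loop eigenvalues on the unit circle is studied in~\cite{CGS,SGG}.

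In prediction theory, the asymptotic behaviour of the finite-past prediction error of a fixed stationary process is a classical subject, surveyed in~\cite{BG}. Sharan, Kakade, Liang and Valiant~\cite{SKLV} showed that, for a hidden Markov chain with $d$ states, keeping only $n$ observations costs at most $(\log d)/n$ in relative entropy, whatever the mixing time. Park and Tu~\cite{PT} recently extended this to continuous state spaces, including nonlinear models, with $\log d$ replaced by a capacity term depending on the covariances of the state and of the noise. For stationary linear Gaussian models, Corollary~\ref{cor-memory} shows that no such term is needed. The exact worst-case cost is $\frac12\log\gamma_n\sim r^2/(2n)$.

With a single output, our Gramian inequality is an extrapolation estimate for exponential sums, a subject that goes back to Tur\'an and Hal\'asz~\cite{Turan}. For sums of $r$ exponentials whose exponents have nonnegative real parts, K\'os~\cite{Kos} proved that $|f(0)|\leq 2r\Vert f\Vert_{L^2[0,1]}$. Denisov and Erd\'elyi reduced $2r$ to $\pi r/2$, and Erd\'elyi suggested that the right constant is $r$; see~\cite{Erdelyi}. Zhang~\cite{Zhang} obtains extrapolation bounds for sparse Fourier sums by eliminating one frequency at a time against a fixed exponential weight. These scalar results already display the order $r^2$. Applied output by output, they bound the logarithmic growth of a Gramian determinant only up to an extra factor equal to the number of outputs. Our proof also removes one eigenvalue at a time, but it works with the whole determinant and changes the weight at each step. To our knowledge, the determinant inequality and the resulting exact rates for Riccati equations are new.

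The remainder of this section fixes the notation and states the results. Section~\ref{sec-prelim} collects some matrix inequalities and the version of the Floquet-type formula that we need. Theorem~\ref{theo-vol} is proved in section~\ref{sec-vol}, and Theorems~\ref{theo-ric} and~\ref{theo-lowner} in section~\ref{sec-unif}. Section~\ref{sec-cor} treats finite memory prediction and continuous time models.

\subsection{Matrix Riccati difference equations}

Let $\Ma_r$ be the set of real $(r\times r)$-matrices and $\Sa^0_r$ the cone of symmetric positive semi-definite ones. We write $A'$, $A^*$ and $\rho(A)$ for the transpose, the conjugate transpose and the spectral radius of $A$. Inequalities between Hermitian matrices refer to the L\"owner order. We let $J\in\Ma_r$ be the upper triangular Jordan block with eigenvalue $1$, which is the drift of a chain of $r$ integrators, and $e_1$ the first coordinate vector.

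Following the notation of~\cite{DH}, we associate with $(A,R,S)\in\Ma_r\times\Sa^0_r\times\Sa^0_r$ the map
$$
\Phi(P):=A(I+PS)^{-1}PA'+R,\qquad P\in\Sa^0_r,
$$
and its iterates $\Phi_n$. The pair $(A,S)$ is \emph{observable} if $\ker S$ contains no complex eigenvector of $A$. It is \emph{detectable} if $\ker S$ contains none with an eigenvalue of modulus at least one.

Our only standing assumption is that $(A,S)$ is detectable. It is known~\cite{CGS,SGG} that $\Phi$ then has a unique fixed point $P_\infty\in\Sa^0_r$, called the strong solution, such that
\begin{equation}\label{def-E}
E:=A(I+P_\infty S)^{-1}\quad\mbox{satisfies}\quad\rho(E)\leq1.
\end{equation}
For the controllable and observable models of~\cite{DH}, this is the positive definite fixed point, and $\Phi_n(P)\to P_\infty$ for every $P$.

We measure the distance to equilibrium by the ratio
$$
\delta_n(P):=\frac{\det(I+\Phi_n(P)S)}{\det(I+P_\infty S)},
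$$
which does not depend on the choice of state coordinates. To interpret it, write $S=C'C$ and consider the filtering model
\begin{equation}\label{model}
X_{t+1}=AX_t+\xi_t,\qquad Y_t=CX_t+\zeta_t,
\end{equation}
where $X_0,\xi_t,\zeta_t$ are independent centred Gaussian vectors with covariances $P_0$, $R$ and $I$. Any nonsingular observation noise reduces to this case by rescaling $Y$. The innovation covariance is
\begin{equation}\label{innov}
\Cov(Y_n\mid Y_0,\ldots,Y_{n-1})=I+C\,\Phi_n(P_0)\,C',
\end{equation}
so that $\frac12\log\delta_n(P_0)$ is the excess entropy of the $n$-th innovation over its steady state value.

\subsection{Gramians and Riccati matrix products}

We set
\begin{equation}\label{def-G}
F:=S(I+P_\infty S)^{-1}\in\Sa^0_r\quad\mbox{and}\quad G_n:=\sum_{0\leq k<n}(E^k)^*FE^k.
\end{equation}
With $\Ea(P):=A(I+PS)^{-1}$, the fundamental matrices of the flow are defined by $\Ea_0(P):=I$ and $\Ea_{n+1}(P):=\Ea(\Phi_n(P))\,\Ea_n(P)$. In terms of $\La_n(P):=I+(P-P_\infty)G_n$, the Floquet-type representation of~\cite{DH} reads
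\begin{equation}\label{floquet}
\Ea_n(P)=E^n\La_n(P)^{-1},\qquad
\Phi_n(P)-P_\infty=E^n\La_n(P)^{-1}(P-P_\infty)(E^n)'.
\end{equation}
In Lemma~\ref{lem-floquet} we check that it holds under our weaker assumption, and that
\begin{equation}\label{delta-L}
\delta_n(P)=\det\La_{n+1}(P)\,/\det\La_n(P).
\end{equation}
In particular, for any $s>0$,
\begin{equation}\label{large-P}
\Phi_n(P_\infty+sI)=P_\infty+E^n(s^{-1}I+G_n)^{-1}(E^n)',\qquad
\delta_n(P_\infty+sI)=\frac{\det(s^{-1}I+G_{n+1})}{\det(s^{-1}I+G_n)}.
\end{equation}
The map $\Phi$ is monotone, and every $P$ lies below $P_\infty+sI$ for large $s$. For observable models and $n\geq r$ we have $G_n>0$, and letting $s\to\infty$ gives
\begin{equation}\label{envelope}
\overline P_n:=\sup_{P\in\Sa^0_r}\Phi_n(P)=P_\infty+E^nG_n^{-1}(E^n)',\qquad
\sup_{P\in\Sa^0_r}\delta_n(P)=\frac{\det G_{n+1}}{\det G_n}.
\end{equation}
The matrix $\overline P_n$ is the error covariance of a filter started with no prior information. In the dual control problem, it is the optimal cost of steering the state to the origin in $n$ steps. By (\ref{envelope}), the worst-case convergence rate is decided by how fast a Gramian determinant can grow.

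\subsection{Statement of the main results}

Consider the polynomial $v(x):=\prod_{1\leq i,j\leq r}(x+i-j)$, of degree $r^2$. For $n\geq r$ we have
\begin{equation}\label{gamma-bounds}
\gamma_n=\frac{v(n+1)}{v(n)}\qquad\mbox{and}\qquad
\frac{r^2}{n+r}\leq\log\gamma_n\leq\frac{r^2}{n-r+1}.
\end{equation}
The two bounds follow by applying $1-1/x\leq\log x\leq x-1$ to each factor of (\ref{def-gamma}).

In the first theorem, $(E,F)$ is an arbitrary pair and need not come from a Riccati equation.

\begin{theo}[Volume comparison]\label{theo-vol}
Let $E$ be a complex $(r\times r)$-matrix with eigenvalues $\lambda_1,\ldots,\lambda_r$. Let $F,Q\geq0$ be Hermitian, and define $G_n$ by the sum in (\ref{def-G}). For any $n\geq r$,
\begin{equation}\label{vol}
\det(Q+G_{n+1})\leq\gamma_n\,\Big(\prod_{1\leq i\leq r}\max(1,|\lambda_i|^2)\Big)\,\det(Q+G_n).
\end{equation}
In particular, when $\rho(E)\leq1$ the sequence $(\det G_n/v(n))_{n\geq r}$ is non-increasing.

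Suppose that $\rho(E)\leq1$ and $(E,F)$ is observable, and fix $n\geq r$. Then $\det G_{n+1}=\gamma_n\det G_n$ if and only if $F$ has rank one and $E$ is similar to $\lambda J$ with $|\lambda|=1$.
\end{theo}

This theorem is proved in section~\ref{sec-vol}. It leads to the exact worst-case rate of the Riccati flow.

\begin{theo}[Universal rate]\label{theo-ric}
For any detectable model, any $n\geq r$ and any $P\in\Sa^0_r$,
\begin{equation}\label{upper}
\delta_n(P)\leq\gamma_n\quad\mbox{and}\quad I+C\,\Phi_n(P)\,C'\leq\gamma_n\,(I+CP_\infty C').
\end{equation}
If $P\geq\eta P_\infty$ for some $\eta\in\,]0,1]$, we also have
\begin{equation}\label{lower}
\delta_n(P)\geq\eta^{r/(n+1)}.
\end{equation}
An observable model satisfies $\sup_P\delta_n(P)=\gamma_n$ if and only if $R=0$, $S$ has rank one and $A$ is similar to $\pm J$.
\end{theo}

Thus $1\leq\delta_n(P)\leq\gamma_n$ whenever $P\geq P_\infty$. A lower bound does require a condition on $P$: for $(A,R,S)=(2I,0,I)$ we have $P_\infty=3I$ and $\delta_n(0)=4^{-r}$ for all $n$. In section~\ref{sec-memory} we show that $\gamma_n$ remains the best constant within the class of stable, controllable and observable models.

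The next result controls all directions of the state space.

\begin{theo}[Decay in the L\"owner order]\label{theo-lowner}
For any observable model, any $n\geq m\geq r$ and any $P\in\Sa^0_r$,
\begin{equation}\label{lowner}
\Phi_n(P)-P_\infty\leq\overline P_n-P_\infty\leq\frac{r^2m}{n}\,(\overline P_m-P_\infty).
\end{equation}
For each fixed $m$, the constant $r^2$ is optimal. When $P\geq P_\infty$, the fundamental matrices satisfy
\begin{equation}\label{fund}
\Ea_n(P)\,(P-P_\infty)\,\Ea_n(P)'\leq\frac{r^2m}{4n}\,(\overline P_m-P_\infty).
\end{equation}
\end{theo}

Both theorems are proved in section~\ref{sec-unif}. We close this section with two consequences, whose proofs are in section~\ref{sec-cor}.

In the model (\ref{model}), let $\Ia_{t,n}$ be the expected relative entropy of the law of $Y_t$ given $(Y_0,\ldots,Y_{t-1})$ with respect to its law given $(Y_{t-n},\ldots,Y_{t-1})$. This is the cost of keeping only $n$ observations.

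\begin{cor}\label{cor-memory}
If $P_0\geq\eta P_\infty$ with $\eta\in\,]0,1]$, then for any $t\geq n\geq r$,
$$
\Ia_{t,n}\leq\frac12\log\gamma_n+\frac{r\log(1/\eta)}{2(t+1)}.
$$
The supremum of $\Ia_{t,n}$ over all $t\geq n$ and all stationary models of dimension $r$ with $\rho(A)<1$ is exactly $\frac12\log\gamma_n$.
\end{cor}

By (\ref{gamma-bounds}), the shortest window $n\geq r$ that guarantees a cost of at most $\epsilon$ for all these stationary models is within $r$ of $r^2/(2\epsilon)$.

\begin{cor}[Continuous time]\label{cor-cont}
\begin{enumerate}
\item[(i)] Let $D$ be a complex $(r\times r)$-matrix whose eigenvalues have nonpositive real parts. Let $S\geq0$ and $H_t:=\int_0^te^{\tau D^*}Se^{\tau D}d\tau$. Then $t\mapsto t^{-r^2}\det H_t$ is non-increasing on $]0,\infty[$.
\item[(ii)] Let $P_t\in\Sa^0_r$ solve $\partial_tP_t=AP_t+P_tA'+R-P_tSP_t$ for $t\geq0$. Let $P_\star\in\Sa^0_r$ be an equilibrium such that the eigenvalues of $A-P_\star S$ have nonpositive real parts. Then
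$$
\Tr\big(S(P_t-P_\star)\big)\leq r^2/t\qquad\mbox{for all }t>0.
$$
\end{enumerate}
The constant $r^2$ is optimal in both statements.
\end{cor}

Part (i) gives $\det H_{2t}\leq2^{r^2}\det H_t$. For drifts with purely imaginary spectrum, a global doubling property of this determinant is proved in~\cite{KLT} in the study of hypoelliptic Ornstein--Uhlenbeck operators. When $S$ has rank one, the differential form (\ref{cont-trace}) of part (i) reduces to the scalar inequality suggested in~\cite{Erdelyi}.

\section{Some preliminary results}\label{sec-prelim}

For a matrix $M$ and a subspace $\Ka$, we write $M_\Ka$ for the orthogonal compression of $M$ to $\Ka$. When $\Ka=\{0\}$ we set $\det M_\Ka=1$. The first two lemmas are standard.

\begin{lem}\label{lem-det}
\begin{enumerate}
\item[(i)] If $0<M_1\leq M_2$ and $B\geq0$, then
$$
\frac{\det(M_2+B)}{\det M_2}\leq\frac{\det(M_1+B)}{\det M_1}.
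$$
When $B>0$, equality forces $M_1=M_2$.
\item[(ii)] If $M>0$, $u$ is a unit vector and $\Ka=u^\perp$, then $\det M=u^*Mu\,/\det\big((M^{-1})_\Ka\big)$.
\item[(iii)] Let $U,V>0$, let $E$ be any square matrix of the same size, and set $\Lambda:=U^{-1}+EV^{-1}E^*$. Then $\det(E^*UE+V)=\det U\,\det V\,\det\Lambda$, and for any vector $y$,
$$
y^*\Lambda^{-1}y=\min_x\big\{(y-Ex)^*U(y-Ex)+x^*Vx\big\}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
The ratios in (i) equal $\det(I+B^{1/2}M_i^{-1}B^{1/2})$, and the determinant is strictly increasing on positive definite matrices. Assertion (ii) is Cramer's rule for $M^{-1}$. The first formula in (iii) follows from $\det(I+V^{-1}E^*UE)=\det(I+EV^{-1}E^*U)$. Completing the square, the minimum in (iii) is
$$
y^*\big(U-UE(V+E^*UE)^{-1}E^*U\big)y,
$$
which is $y^*\Lambda^{-1}y$ by the Sherman--Morrison--Woodbury identity.
\end{proof}

For $E=I$, part (iii) describes the parallel sum of Anderson and Duffin~\cite{AD}. The next lemma is a special case of the inequalities of Kadison and Choi; see~\cite[Chapter 2]{Bhatia}.

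\begin{lem}\label{lem-jensen}
Let $M_0,\ldots,M_N\geq0$ have sum $I$. Write $\langle h(k)\rangle:=\sum_kh(k)M_k$ and $T:=\langle k\rangle$. Then $0\leq T\leq NI$, and
$$
\Omega:=\langle k^2\rangle-T^2=\sum_k(kI-T)M_k(kI-T)\geq0,\qquad
\Big\langle\frac1{k+1}\Big\rangle\geq(T+I)^{-1}.
$$
\end{lem}

\begin{proof}
The bounds on $T$ are clear, and the formula for $\Omega$ follows by expanding the sum. Likewise, with $B_k:=(k+1)^{-1}I-(T+I)^{-1}$, the difference of the two sides of the last inequality is $\sum_k(k+1)B_kM_kB_k\geq0$.
\end{proof}

We now return to the Riccati map. We use three facts from~\cite[section 2]{DH}, whose proofs involve no rank condition: $\Phi$ is monotone on $\Sa^0_r$, and for any $P,Q\in\Sa^0_r$,
\begin{equation}\label{basic}
\Phi(P)-\Phi(Q)=\Ea(P)(P-Q)\Ea(Q)',\qquad
S(I+PS)^{-1}=S^{1/2}(I+S^{1/2}PS^{1/2})^{-1}S^{1/2}.
\end{equation}
The second formula shows that $\ker F=\ker S$, and $E$ agrees with $A$ on this subspace. Hence $(E,F)$ is observable whenever $(A,S)$ is. For any observable pair in dimension $r$ we have $G_r>0$, because by the Cayley--Hamilton theorem $\ker G_r$ is an $E$-invariant subspace of $\ker F$.

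\begin{lem}\label{lem-floquet}
For any $n\geq0$ and $P\in\Sa^0_r$, the matrix $\La_n(P)$ is invertible, and (\ref{floquet}) and (\ref{delta-L}) hold.
\end{lem}

\begin{proof}
Write $\La_n=\La_n(P)$ and $\Delta_n=\Phi_n(P)-P_\infty$. We have
$$
I+\Phi_n(P)S=(I+\Delta_nF)(I+P_\infty S).
$$
Together with (\ref{basic}), this gives
\begin{equation}\label{one-step}
\det(I+\Delta_nF)=\delta_n(P)>0,\quad
\Ea(\Phi_n(P))=E(I+\Delta_nF)^{-1},\quad
\Delta_{n+1}=\Ea(\Phi_n(P))\Delta_nE'.
\end{equation}
Suppose that $\La_n$ is invertible and that (\ref{floquet}) holds at time $n$, as is the case for $n=0$. Then
$$
\La_n^{-1}\La_{n+1}=I+\La_n^{-1}\Delta_0(E^n)'FE^n.
$$
Moving the last factor $E^n$ to the front, we see that this matrix has determinant $\det(I+\Delta_nF)$. This proves (\ref{delta-L}) and the invertibility of $\La_{n+1}$. The same display gives $E^n\La_n^{-1}\La_{n+1}=(I+\Delta_nF)E^n$, that is,
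$$
E^n\La_{n+1}^{-1}=(I+\Delta_nF)^{-1}E^n\La_n^{-1}.
$$
Combining this with (\ref{one-step}) yields (\ref{floquet}) at time $n+1$.
\end{proof}

\section{Volume comparison formulae}\label{sec-vol}

We prove Theorem~\ref{theo-vol} by induction on the dimension, within a larger family of weighted Gramians. For integers $a\geq0$ and $0\leq k\leq N$, set
$$
w^a_N(k):=\prod_{1\leq i\leq a}(k+i)(N-k+i).
$$
Up to normalisation, these are the symmetric Hahn weights~\cite{KM}. Given an observable pair $(E,F)$ on a complex space of dimension $d$, we write $F_k:=(E^k)^*FE^k$ and
$$
\Gamma^a_N:=\sum_{0\leq k\leq N}w^a_N(k)F_k,\qquad
q^a_N(E,F):=\frac{\det\Gamma^a_{N+1}}{\det\Gamma^a_N}.
$$
For $N\geq d-1$ we have $\Gamma^a_N>0$, so the ratio is well defined. It is invariant under a change of basis $(E,F)\mapsto(B^{-1}EB,B^*FB)$, and we set it equal to $1$ when $d=0$. Note that $\Gamma^0_{n-1}=G_n$.

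If $\Ka$ is an $E$-invariant subspace, then $(E_\Ka,F_\Ka)$ is again observable, and its weighted Gramians are the compressions $(\Gamma^a_N)_\Ka$.

\subsection{Removing one eigenvalue}

\begin{prop}\label{prop-step}
Let $(E,F)$ be an observable pair in dimension $d\geq1$, and let $N\geq d-1$ and $a\geq0$. Let $u\neq0$ satisfy $u^*E=\lambda u^*$, so that $\Ka:=u^\perp$ is $E$-invariant. Then
$$
q^a_N(E,F)\leq\max(1,|\lambda|^2)\;\frac{N+2a+2}{N+1}\;q^{a+1}_{N-1}(E_\Ka,F_\Ka).
$$
\end{prop}

\begin{proof}
After a change of basis we may assume that $\Gamma^a_N=I$, and then that $u$ is a unit vector. Write $w=w^a_N$, and use the notation $\langle\cdot\rangle$, $T$, $\Omega$ of Lemma~\ref{lem-jensen} with $M_k=w(k)F_k$. Set
$$
U:=T+(a+1)I,\qquad V:=(N+a+1)I-T,\qquad Z:=U(NI-T),\qquad\mu:=N+2a+2.
$$
These matrices commute and satisfy
$$
U,V>0,\qquad U+V=\mu I,\qquad UV=Z+(a+1)U.
$$

\emph{Step 1: an exact formula for the ratio.} For $0\leq k\leq N$, the definition of the weights gives
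$$
(k+1)\,w^a_{N+1}(k+1)=(k+a+1)\,w(k),\qquad
(N+1-k)\,w^a_{N+1}(k)=(N+a+1-k)\,w(k).
$$
Writing $N+1=k+(N+1-k)$ in the sum that defines $\Gamma^a_{N+1}$, we obtain
$$
(N+1)\,\Gamma^a_{N+1}=E^*UE+V.
$$
Let
$$
\Lambda:=U^{-1}+EV^{-1}E^*\quad\mbox{and}\quad\Lambda_0:=U^{-1}+V^{-1}=\mu(UV)^{-1}.
$$
By parts (iii) and (ii) of Lemma~\ref{lem-det},
\begin{equation}\label{exact}
q^a_N(E,F)=\Big(\frac{\mu}{N+1}\Big)^d\,\frac{\det\Lambda}{\det\Lambda_0}
=\frac{\mu}{N+1}\cdot\frac{u^*\Lambda u}{u^*\Lambda_0u}\cdot
\frac{\det\big((UV)_\Ka\big)}{\det\big((N+1)(\Lambda^{-1})_\Ka\big)}.
\end{equation}
Since $u^*E=\lambda u^*$, the middle factor satisfies
\begin{equation}\label{ineq-1}
\frac{u^*\Lambda u}{u^*\Lambda_0u}
=\frac{u^*U^{-1}u+|\lambda|^2\,u^*V^{-1}u}{u^*U^{-1}u+u^*V^{-1}u}\leq\max(1,|\lambda|^2).
\end{equation}

\emph{Step 2: a lower bound on $\Lambda^{-1}$.} For $\tau\in[0,N]$, let
$$
\varphi(\tau):=\frac{(\tau+a+1)(N-\tau)}{\tau+1}=N-a-\tau+\frac{a(N+1)}{\tau+1}.
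$$
By the second expression and Lemma~\ref{lem-jensen}, we have $\langle\varphi(k)\rangle\geq\varphi(T)$. Moreover, $\varphi(N)=0$, and $(N+a-k)\,w(k+1)=\varphi(k)\,w(k)$ for $0\leq k<N$. Separating the term $k=0$ in $V=\langle N+a+1-k\rangle$ and shifting the index, we find
$$
V=(N+a+1)\,w(0)\,F+E^*\langle\varphi(k)\rangle E\geq F+E^*\varphi(T)E.
$$
Given $y$, let $x$ attain the minimum in Lemma~\ref{lem-det}(iii), and put $z=Ex$. Then
$$
y^*\Lambda^{-1}y\geq x^*Fx+(y-z)^*U(y-z)+z^*\varphi(T)z.
$$
The matrices $U$ and $\varphi(T)$ are functions of $T$, and $U+\varphi(T)=(N+1)U(T+I)^{-1}>0$. Completing the square in $z$ gives
\begin{equation}\label{square}
y^*\Lambda^{-1}y\geq\frac{y^*Zy}{N+1}+x^*Fx+(z-z_y)^*\big(U+\varphi(T)\big)(z-z_y),
\qquad z_y:=\frac{(T+I)y}{N+1}.
\end{equation}
In particular,
\begin{equation}\label{ineq-2}
(N+1)\,\Lambda^{-1}\geq Z.
\end{equation}

\emph{Step 3: the next weights.} We have
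$$
w^{a+1}_{N-1}(k)=(k+a+1)(N-k)\,w(k),\qquad
w^{a+1}_N(k)=(k+a+1)(N+a+1-k)\,w(k),
$$
and the first right-hand side vanishes at $k=N$. Both factors in front of $w(k)$ are quadratic in $k$ with leading coefficient $-1$. Therefore
$$
\Gamma^{a+1}_{N-1}=Z-\Omega,\qquad
\Gamma^{a+1}_N=UV-\Omega=\Gamma^{a+1}_{N-1}+(a+1)U.
$$
If $d\geq2$, then $N-1\geq\dim\Ka-1$, so that $0<(\Gamma^{a+1}_{N-1})_\Ka\leq Z_\Ka$. Using (\ref{ineq-2}), and then Lemma~\ref{lem-det}(i) with $B=(a+1)U_\Ka$, we obtain
\begin{equation}\label{ineq-3}
\frac{\det\big((UV)_\Ka\big)}{\det\big((N+1)(\Lambda^{-1})_\Ka\big)}
\leq\frac{\det\big(Z_\Ka+(a+1)U_\Ka\big)}{\det Z_\Ka}
\leq q^{a+1}_{N-1}(E_\Ka,F_\Ka).
\end{equation}
If $d=1$, all three terms in (\ref{ineq-3}) equal $1$. Inserting (\ref{ineq-1}) and (\ref{ineq-3}) in (\ref{exact}) completes the proof.
\end{proof}

\begin{proof}[Proof of (\ref{vol})]
Suppose first that $(E,F)$ is observable. Apply Proposition~\ref{prop-step} successively with
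$$
(d,N,a)=(r-j,\;n-1-j,\;j),\qquad j=0,\ldots,r-1.
$$
The condition $N\geq d-1$ holds at each step because $n\geq r$. Step $j$ removes one eigenvalue $\lambda$ of $E$ and contributes the factor $\max(1,|\lambda|^2)\,(n+1+j)/(n-j)$. By (\ref{def-gamma}), this proves (\ref{vol}) for $Q=0$. Lemma~\ref{lem-det}(i) with $(M_1,M_2,B)=(G_n,Q+G_n,F_n)$ extends it to every $Q\geq0$.

For a general pair, apply the result to the observable pair $(E,F+\epsilon I)$ and let $\epsilon\to0$.
\end{proof}

\subsection{The case of equality}

Assume that $\rho(E)\leq1$ and that $(E,F)$ is observable.

\begin{proof}[Sufficiency]
Let $F=c^*c$ for a row vector $c$, and let $E$ be similar to $\lambda J$ with $|\lambda|=1$. Then $cE^kx=\lambda^kp_x(k)$, where $p_x$ is a polynomial of degree less than $r$. By observability, $x\mapsto p_x$ is a linear bijection onto these polynomials. Hence $\det G_n$ is a positive constant times $\det M(n)$, where
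$$
M(n):=\Big(\sum_{0\leq k<n}k^{i+j}\Big)_{0\leq i,j<r}.
$$
The $(i,j)$ entry is a polynomial in $n$ of degree $i+j+1$, so $\det M$ is a polynomial of degree at most $r^2$. At a negative integer $\ell$, the same entry equals $-\sum_{\ell\leq k<0}k^{i+j}$. Thus, for every integer $\ell$ with $|\ell|<r$, the matrix $M(\ell)$ has rank at most $|\ell|$, and $\det M$ vanishes at $\ell$ to order at least $r-|\ell|$. These are the zeros of $v$, with their multiplicities. It follows that $\det G_n$ is a constant multiple of $v(n)$.
\end{proof}

\begin{proof}[Necessity]
Suppose that $\det G_{n+1}=\gamma_n\det G_n$. Then equality holds in Proposition~\ref{prop-step} for $(N,a)=(n-1,0)$, whichever eigenvalue $\lambda$ is removed first. We keep the notation of its proof. Equality in (\ref{ineq-1}) shows that every eigenvalue has modulus one, so $E$ is invertible. This settles the case $r=1$, and we assume that $r\geq2$.

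Both inequalities in (\ref{ineq-3}) are equalities, so that $n(\Lambda^{-1})_\Ka=Z_\Ka$ and $\Omega_\Ka=0$. By the first identity and (\ref{square}), for $y\in\Ka$ the minimiser $x$ satisfies $Fx=0$ and $Ex=(T+I)y/n$. Hence $\ker F$ contains the hyperplane $E^{-1}(T+I)\Ka$, and $F$ has rank one. We also obtain the case $k=-1$ of the identity
\begin{equation}\label{rigid}
FE^k(ky-Ty)=0\qquad\mbox{for all }y\in\Ka\mbox{ and }-1\leq k\leq n-1.
\end{equation}
The other cases follow from $\Omega_\Ka=0$ and the formula for $\Omega$ in Lemma~\ref{lem-jensen}.

Subtracting (\ref{rigid}) at $(Ey,k-1)$ from (\ref{rigid}) at $(y,k)$ gives
$$
FE^k\big(y-Ty+E^{-1}TEy\big)=0\qquad\mbox{for }0\leq k\leq n-1.
$$
Since $G_n>0$, we conclude that $(ET-TE)y=Ey$ for all $y\in\Ka$.

Suppose that $E$ has an eigenvalue $\nu\neq\lambda$, with spectral projection $\pi$. Then $u^*\pi=0$, so the range of $\pi$ lies in $\Ka$. As $\pi$ commutes with $E$, we get
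$$
0=\Tr\big((ET-TE)\pi\big)=\Tr(E\pi)=\nu\,\rank\pi,
$$
which is impossible. So $\lambda$ is the only eigenvalue. Its eigenspace meets the hyperplane $\ker F$ trivially, and is therefore a line. Thus $E$ is similar to $\lambda J$, and Theorem~\ref{theo-vol} is proved.
\end{proof}

\begin{rem}
The extremal pair explains the choice of weights. Its outputs are the polynomials of degree less than $r$, and $\Ka$ corresponds to their finite differences. Finite differences of the orthogonal polynomials for $w^a_N$ are orthogonal for $w^{a+1}_{N-1}$, see~\cite{KM}. Proposition~\ref{prop-step} makes the same change of weight for an arbitrary pair.
\end{rem}

\section{Uniform estimates}\label{sec-unif}

\begin{proof}[Proof of Theorem~\ref{theo-ric}]
Both left-hand sides in (\ref{upper}) are monotone in $P$, so we may take $P=P_\infty+sI$ with $s>0$. The bound $\delta_n(P)\leq\gamma_n$ then follows from (\ref{def-E}), (\ref{large-P}) and (\ref{vol}) with $Q=s^{-1}I$. For this choice of $P$, the eigenvalues of
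$$
(I+CP_\infty C')^{-1}(I+C\,\Phi_n(P)\,C')
$$
are at least one, and their product is $\delta_n(P)$. Each of them is therefore at most $\gamma_n$, which proves the second bound in (\ref{upper}).

For (\ref{lower}), it is enough to treat $P=\eta P_\infty$. We have
$$
\Phi(\eta P_\infty)=\eta\,AP_\infty^{1/2}\big(I+\eta P_\infty^{1/2}SP_\infty^{1/2}\big)^{-1}P_\infty^{1/2}A'+R\geq\eta\,\Phi(P_\infty)=\eta P_\infty.
$$
By monotonicity, $\Phi_k(P)$ and $\delta_k(P)$ are non-decreasing in $k$. Hence (\ref{delta-L}) gives
$$
\delta_n(P)^{n+1}\geq\prod_{0\leq k\leq n}\delta_k(P)=\det\big(I-(1-\eta)P_\infty G_{n+1}\big).
$$
The eigenvalues of $P_\infty G_{n+1}$ are real and nonnegative. They are less than one, because $\La_{n+1}(\theta P_\infty)=I-(1-\theta)P_\infty G_{n+1}$ is invertible for every $\theta\in[0,1]$ by Lemma~\ref{lem-floquet}. The last determinant is thus at least $\eta^r$.

Finally, let the model be observable. By (\ref{envelope}) and Theorem~\ref{theo-vol}, we have $\sup_P\delta_n(P)=\gamma_n$ if and only if $S$ has rank one and the real matrix $E$ is similar to $\pm J$. If $R=0$ and $A$ is similar to $\pm J$, then $P_\infty=0$ and $E=A$.

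Conversely, suppose that $E$ is similar to $\pm J$. Since $A=E(I+P_\infty S)$, the fixed point equation reads
$$
P_\infty=EP_\infty E'+B\quad\mbox{with}\quad B:=EP_\infty SP_\infty E'+R\geq0.
$$
Iterating, we get $\sum_{k\geq0}E^kB(E^k)'\leq P_\infty$, so $E^kB^{1/2}\to0$. All the eigenvalues of $E$ have modulus one, and this forces $B=0$. Hence $R=0$ and $EP_\infty S=0$, so that $A=E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-lowner}]
Set $c:=r^2m/n$. We first show that
\begin{equation}\label{tail}
(E^{n-m})'\,G_m\,E^{n-m}=G_n-G_{n-m}\leq c\,G_n.
\end{equation}
If $n<m+r$, then $c\geq1$ and there is nothing to prove. Otherwise, the eigenvalues of $G_n^{-1}G_{n-m}$ lie in $]0,1]$, and by Theorem~\ref{theo-vol} their product is at least $v(n-m)/v(n)$. Therefore
$$
G_{n-m}\geq\frac{v(n-m)}{v(n)}\,G_n.
$$
On $[r-1,\infty[$, the function $v$ is a product of nonnegative increasing affine functions, so it is convex. In addition,
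$$
\frac{v(n-1)}{v(n)}=\prod_{0\leq j<r}\Big(1-\frac{2j+1}{n+j}\Big)\geq1-\frac{r^2}{n}.
$$
It follows that $v(n)-v(n-m)\leq m\,(v(n)-v(n-1))\leq c\,v(n)$, which proves (\ref{tail}).

Inequality (\ref{tail}) says that $G_m^{1/2}E^{n-m}G_n^{-1/2}$ has spectral norm at most $\sqrt c$. So does its transpose, which means that
$$
E^{n-m}G_n^{-1}(E^{n-m})'\leq c\,G_m^{-1}.
$$
Multiplying by $E^m$ on the left and $(E^m)'$ on the right, and using (\ref{envelope}), we obtain (\ref{lowner}).

Next, let $\Delta:=P-P_\infty\geq0$ and $B:=G_n^{1/2}\Delta^{1/2}$. The matrix
$$
G_n^{1/2}\La_n(P)^{-1}\Delta^{1/2}=B(I+B'B)^{-1}
$$
has spectral norm at most $1/2$. By (\ref{floquet}), this gives $\Ea_n(P)\Delta\,\Ea_n(P)'\leq\frac14E^nG_n^{-1}(E^n)'$, and (\ref{fund}) follows from (\ref{lowner}).

To check optimality, take $(A,R,S)=(J,0,e_1e_1')$. Then $P_\infty=0$ and
$$
\overline P_n^{\,-1}=\sum_{1\leq k\leq n}(J^{-k})'e_1e_1'J^{-k}.
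$$
An inequality $\overline P_n\leq\kappa_n\overline P_m$ thus means that $\sum_{k=1}^mp(k)^2\leq\kappa_n\sum_{k=1}^np(k)^2$ for all real polynomials $p$ of degree less than $r$. Choose $p(k)=g(k/n)$, where $g(\tau):=\sum_{j<r}(2j+1)L_j(1-2\tau)$ and the $L_j$ are the Legendre polynomials with $L_j(1)=1$. Since $g(0)=r^2=\int_0^1g^2$, we find that $\liminf_n n\kappa_n\geq r^2m$.
\end{proof}

\section{Finite memory and continuous time}\label{sec-cor}

\subsection{Proof of Corollary~\ref{cor-memory}}\label{sec-memory}

The quantity $\Ia_{t,n}$ is the difference between the entropies of two conditional Gaussian laws. Applying (\ref{innov}) from time $t-n$ and from time $0$, we get
$$
\Ia_{t,n}=\tfrac12\log\delta_n\big(\Cov(X_{t-n})\big)-\tfrac12\log\delta_t(P_0).
$$
The first assertion now follows from (\ref{upper}) and (\ref{lower}).

When $\rho(A)<1$, the stationary covariance is $\Pi:=\sum_{k\geq0}A^kR(A^k)'$. Iterating $P_\infty\leq AP_\infty A'+R$ shows that $\Pi\geq P_\infty$. Hence $1\leq\delta_t(\Pi)\leq\gamma_t\to1$, and
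$$
\sup_{t\geq n}\Ia_{t,n}=\tfrac12\log\delta_n(\Pi)\leq\tfrac12\log\gamma_n.
$$

It remains to show that $\delta_n(\Pi)$ can approach $\gamma_n$. Consider the models
$$
(A,R,S)=(\theta J,\;\epsilon I,\;e_1e_1'),\qquad0<\theta\leq1,\quad\epsilon\geq0,
$$
and indicate the parameters by superscripts. For $\epsilon>0$ they are controllable and observable, so $P^{\theta,\epsilon}_\infty=\lim_k\Phi^{\theta,\epsilon}_k(0)$. This limit is non-decreasing in $\theta$ and in $\epsilon$, because $\Phi^{\theta,\epsilon}$ is.

As $\epsilon\downarrow0$, the matrices $P^{1,\epsilon}_\infty$ decrease to a fixed point $Q$ of $\Phi^{1,0}$. The strong solution of this last model is $0$. By (\ref{upper}), we have $\det(I+QS)=\delta^{1,0}_k(Q)\leq\gamma_k$ for all $k\geq r$, and so
\begin{equation}\label{small-noise}
\lim_{\epsilon\downarrow0}\det(I+P^{1,\epsilon}_\infty S)=1.
\end{equation}

For every unit vector $x$, the sequence $(J^k)'x$ is a nonzero polynomial in $k$, so $\sum_k\Vert(J^k)'x\Vert^2=\infty$. By compactness of the unit sphere, the least eigenvalue of $\sum_{k<\ell}J^k(J^k)'$ tends to infinity with $\ell$. Thus, for fixed $\epsilon,s>0$, we have $\Pi^{\theta,\epsilon}\geq sI$ for all $\theta<1$ close enough to one. Consequently,
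$$
\liminf_{\theta\uparrow1}\,\delta^{\theta,\epsilon}_n(\Pi^{\theta,\epsilon})
\geq\frac{\det(I+\Phi^{1,0}_n(sI)S)}{\det(I+P^{1,\epsilon}_\infty S)}.
$$
As $s\to\infty$, the numerator tends to $\gamma_n$ by the equality case of Theorem~\ref{theo-ric}. Letting $\epsilon\downarrow0$ and using (\ref{small-noise}) completes the proof.\qed

\subsection{Proof of Corollary~\ref{cor-cont}}

Fix $t>0$ and $Q\geq0$ with $Q+H_t>0$. We apply Theorem~\ref{theo-vol} to $E=e^{tD/n}$ and $F=(t/n)S$. The corresponding Gramian $G_n$ is a Riemann sum converging to $H_t$. Since $\det(I+B)\geq1+\Tr B$ for $B\geq0$, for large $n$ we have
$$
1+\frac tn\Tr\big((Q+G_n)^{-1}e^{tD^*}Se^{tD}\big)\leq\frac{\det(Q+G_{n+1})}{\det(Q+G_n)}\leq\gamma_n.
$$
By (\ref{gamma-bounds}), $n(\gamma_n-1)\to r^2$. In the limit,
\begin{equation}\label{cont-trace}
\partial_t\log\det(Q+H_t)=\Tr\big(S\,e^{tD}(Q+H_t)^{-1}e^{tD^*}\big)\leq r^2/t.
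\end{equation}
By analyticity, the kernel of $H_t$ does not depend on $t>0$. Either $\det H_t$ vanishes identically, or we may take $Q=0$ in (\ref{cont-trace}). This proves (i).

For (ii), set $D:=A-P_\star S$. The difference $\Delta_t:=P_t-P_\star$ solves
$$
\partial_t\Delta_t=D\Delta_t+\Delta_tD'-\Delta_tS\Delta_t.
$$
By direct differentiation, the solution starting from $sI$ is $e^{tD}(s^{-1}I+H_t)^{-1}e^{tD'}$. The flow preserves the L\"owner order, since the difference $B_t$ of two solutions satisfies a linear equation $\partial_tB_t=M_tB_t+B_tM_t'$. Choosing $s>0$ with $\Delta_0\leq sI$, we deduce (ii) from (\ref{cont-trace}) with $Q=s^{-1}I$.

Finally, take $A=D=J-I$, $R=P_\star=0$ and $S=e_1e_1'$. The entries of $H_t$ are $t^{i+j+1}/(i!\,j!\,(i+j+1))$ for $0\leq i,j<r$, so $\det H_t$ is a positive multiple of $t^{r^2}$. Equality then holds in (\ref{cont-trace}) for $Q=0$, and the bound in (ii) is approached by $P_0=sI$ as $s\to\infty$.\qed

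\end{document}
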